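\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\wbf}{\mathbf{w}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Lonely runners and flows in regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bienia, Goddyn, Gvozdjak, Seb\H{o} and Tarsi conjectured in 1998 that a regular matroid with a nowhere-zero flow taking $k$ distinct values has a nowhere-zero $(k+1)$-flow. This would follow from the Lonely Runner Conjecture, and the known bounds on loneliness give a nowhere-zero $(2-o(1))k$-flow. By replacing witness times with witness colourings, we obtain a nowhere-zero $(k+2)$-flow for every $k$. We also obtain the conjectured $(k+1)$-flow whenever the distance graph of the values is $k$-colourable.
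\end{abstract}
\maketitle

\section{Introduction}
Bienia, Goddyn, Gvozdjak, Seb\H{o} and Tarsi \cite{bienia}, whose paper gave the Lonely Runner Conjecture its name, connected it with a question about flows. Let $A$ be a totally unimodular matrix, i.e., one whose minors all lie in $\{0,\pm1\}$. Such matrices represent the regular matroids. A \emph{flow} of $A$ is a real vector $\xbf$ with $A\xbf=0$. It is \emph{nowhere-zero} if it has no zero entry, and it is an \emph{$\ell$-flow} if its entries are integers of absolute value less than $\ell$. The question is whether a flow with few values can always be traded for a flow with small values.

\begin{conjecture}[\cite{bienia}]
\label{conj:flow}
Suppose that a totally unimodular matrix $A$ has a nowhere-zero flow whose entries take at most $k$ distinct absolute values. Then $A$ has a nowhere-zero $(k+1)$-flow.
\end{conjecture}

The number $k+1$ cannot be lowered. The vectors $(p_i-p_j)_{0\leq i<j\leq k}$ are the flows of a totally unimodular matrix. The choice $p_i=i$ uses $k$ absolute values, while $k+1$ distinct integers always include two that differ by at least $k$.

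Conjecture \ref{conj:flow} is known for graphic and for cographic matroids \cite{bienia}, and the general case is recorded as an open problem in the survey of Perarnau and Serra \cite{survey}. It is implied by the Lonely Runner Conjecture for $k+1$ runners. Hence it holds for $k\leq6$ by earlier work (see \cite{survey}), for $k=7$ by Rosenfeld \cite{rosenfeld}, and for $k\in\{8,9\}$ by Trakulthongchai \cite{nineten}. The recent preprints of Sungkawichai and Trakulthongchai \cite{eleven} and of Allikvere \cite{allikvere} extend this to $k\leq14$. For general $k$, the union bound gives a nowhere-zero $2k$-flow. The best bound that we have found in the literature is $2k-k^{1/3-o(1)}$, which follows from the work of Bedert \cite{bedert}. In this paper, we determine the answer to within one for all $k$.

\begin{theorem}
\label{thm:main}
Suppose that a totally unimodular matrix $A$ has a nowhere-zero flow whose entries take at most $k$ distinct absolute values. Then $A$ has a nowhere-zero $(k+2)$-flow.
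\end{theorem}

We deduce this from a more precise statement. For a finite set $D$ of positive integers, let $\chi(D)$ be the chromatic number of the \emph{distance graph} on $\Z$, in which $u$ and $v$ are adjacent when $|u-v|\in D$. Colouring greedily in the order $0,1,-1,2,-2,\ldots$ shows that $\chi(D)\leq|D|+1$.

\begin{theorem}
\label{thm:chi}
Suppose that a totally unimodular matrix $A$ has a flow whose entries all have absolute value in $D$. Then $A$ has a nowhere-zero $\ell$-flow for $\ell=\max\{6,\chi(D)+1\}$.
\end{theorem}

Note that we do not prove Conjecture \ref{conj:flow} in full. Theorem \ref{thm:chi} gives the conjectured bound unless $\chi(D)=k+1$, and in that case it is off by one. Section \ref{sec:exact} puts further restrictions on the remaining case.

\section{Witness times and the sieve}
\label{sec:context}
We first recall how lonely runners produce flows, and then explain what we change.

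Let $\wbf$ be a flow of $A$. By the Hoffman--Kruskal theorem \cite[Chapter 19]{schrijver}, there is an integer flow $\zbf$ with $\lfloor w_j\rfloor\leq z_j\leq\lceil w_j\rceil$ for all $j$. We call $\zbf$ a \emph{rounding} of $\wbf$. The next lemma is the argument of \cite{bienia}. As usual, $\norm{w}$ is the distance from $w$ to the nearest integer.

\begin{lemma}
\label{lem:round}
Let $\ell\geq2$ be an integer. If $A$ has a flow $\wbf$ with $\norm{w_j}\geq1/\ell$ for all $j$, then $A$ has a nowhere-zero $\ell$-flow.
\end{lemma}
\begin{proof}
Let $\zbf$ be a rounding of $\wbf$. The entries of the flow $\ell(\wbf-\zbf)$ have absolute value in $[1,\ell-1]$, and so do the entries of any rounding of it.
\end{proof}

Given a flow $\xbf$ with absolute values in $D$, one can therefore take $\wbf=t\xbf$ for any \emph{witness time} $t$, meaning that $\norm{td}\geq1/\ell$ for all $d\in D$. Rosenfeld \cite{rosenfeld} looks for witness times with a fixed denominator, which makes the problem finite, and concludes that many primes must divide the product of the speeds in a counterexample. Trakulthongchai \cite{nineten} organizes this search as a sieve. A tuple of residues that has a witness is called proper, and properness is carried from one level to the next along fibers.

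Our argument loosely resembles this plan, but uses other witnesses, since proving Theorem \ref{thm:main} with witness times would require a nearly sharp form of the Lonely Runner Conjecture. We reduce $\xbf$ modulo the period of an optimal colouring of the distance graph and use versions of that colouring as witnesses. A colouring is not additive, so unlike a time it cannot be applied to the whole matroid at once. We ask instead for a separate witness on each triangle, and we lift proper configurations through Seymour's decomposition \cite{seymour} one piece at a time. No computer assistance is involved.

Goddyn and Hochst\"attler \cite{goddyn} have shown that the existence of nowhere-zero flows is compatible with this decomposition. The difficulty here is that the hypothesis does not pass to the pieces. Each piece has new elements, along which it is glued to the others, and the values of $\xbf$ on these need not lie in $\pm D$. We must allow the flow that we construct to vanish on some of them, and properness is what controls where it vanishes.

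\section{Reduction to basic systems}
\label{sec:red}
It is convenient to regard flows as linear functions. For a set $S$ of vectors, let $L(S)$ be the group that it generates and $\rk S$ the dimension of its real span.

\begin{definition}
A \emph{system} is a finite set $E=-E$ of nonzero vectors in a real vector space such that
\[L(S)=L(E)\cap\spn S\qquad\text{for every }S\subseteq E.\]
A \emph{$\Gamma$-tension} on $E$ is a homomorphism $g$ from $L(E)$ to the abelian group $\Gamma$. Its \emph{zero set} is $\{e\in E:g(e)=0\}$.
\end{definition}

Systems and totally unimodular matrices describe the same objects. By pivoting, permuting columns and deleting zero rows, we may write $A=[\,I\mid B\,]$. Its integer flows are then the integer combinations of the rows of the totally unimodular matrix $[-B^{T}\mid I\,]$. Let $e_j$ be the $j$th column of the latter. If $A$ has a nowhere-zero flow, then every $e_j$ is nonzero, and the vectors $\pm e_j$ form a system $E(A)$. The integer flows of $A$ are exactly the vectors $(g(e_j))_j$, where $g$ is a $\Z$-tension on $E(A)$. Conversely, writing the vectors of a system in a basis chosen from among them shows that every system arises in this way.

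We will use three elementary properties of a system $E$.
\begin{itemize}
\item For $S\subseteq E$, the group $L(S)$ is a direct summand of the lattice $L(E)$, so every homomorphism on $L(S)$ extends to $L(E)$. If $S=-S$, then $S$ is a system.
\item The nonzero images of the vectors of $E$ modulo $\spn S$ form a system $E/S$, with lattice $L(E)/L(S)$. This follows by applying the definition to sets containing $S$.
\item Call $T\subseteq E$ a \emph{joint} if it is empty, a pair $\{\pm a\}$, or a \emph{triangle} $\{\pm a,\pm b,\pm(a-b)\}$ with $a,b$ independent. Then $E\cap\spn T=T$. This is clear for a pair. For a triangle, any further vector $\alpha a+\beta b$ of $E$ would form a basis of $L(T)$ with each of $a$, $b$ and $a-b$. That gives $|\alpha|=|\beta|=|\alpha+\beta|=1$, which is impossible.
\end{itemize}

The pairs $\{\pm e\}$ of a system form a simple regular matroid. Totally unimodular representations are unique up to row operations and signs, so this matroid determines the system up to linear isomorphism (see \cite{oxley}). We say that $E$ is \emph{basic} if its matroid is graphic, cographic or $R_{10}$. We need Seymour's theorem in the following form.

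\begin{theorem}[Seymour \cite{seymour}]
\label{thm:seymour}
If a system $E$ is not basic, then it is contained in a system $E'=E_1\cup E_2$ with the same span, where $E_1$ and $E_2$ are systems of rank less than $\rk E$, the set $J=E_1\cap E_2$ is a joint, and $\spn E_1\cap\spn E_2=\spn J$.
\end{theorem}

In its usual form, the theorem says that the matroid $M$ of $E$ is a $1$-, $2$- or $3$-sum of regular matroids $M_1$ and $M_2$. The system $E'$ represents the same sum with the common elements kept and parallel elements identified. This matroid is regular, since it is obtained by doubling the common elements in $M_1$ before taking the sum. The common elements contain no cocircuit of either summand, so keeping them does not change the rank. Finally, each $M_i$ has at least $1$, $2$ or $4$ other elements, respectively. These form a simple binary matroid, so $\rk E_i>\rk J$. As $\rk E=\rk E_1+\rk E_2-\rk J$, both summands have smaller rank than $E$.

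\begin{definition}
Let $T\subseteq E$ be a joint and $\tau$ a $\Z_\ell$-tension on $T$. The \emph{fiber} of $\tau$ is the set of $\Z_\ell$-tensions on $E$ whose restriction to $L(T)$ is $\tau$.
\end{definition}

The following lemma lets us ignore the nonzero values of $\tau$. Its proof is the inclusion--exclusion argument behind Tutte's flow polynomial \cite{tutte}; compare \cite{goddyn,kochol} for related reductions across small separations.

\begin{lemma}
\label{lem:fiber}
Let $\tau$ and $\tau'$ be $\Z_\ell$-tensions on a joint $T\subseteq E$ with the same zero set. If the fiber of $\tau'$ contains a tension with zero set $Z$, then so does the fiber of $\tau$.
\end{lemma}
\begin{proof}
For $S\subseteq E$, let $n_\tau(S)$ count the tensions in the fiber of $\tau$ that vanish on $S$. The number with zero set exactly $Z$ is
\[\sum_{Z\subseteq S\subseteq E}(-1)^{|S\setminus Z|}\,n_\tau(S).\]
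So it is enough to show that $n_\tau(S)$ depends on $\tau$ only through its zero set.

We claim that $\spn S\cap\spn T$ is spanned by $T\cap\spn S$. This needs an argument only when $T=\{\pm a,\pm b,\pm(a-b)\}$ and the intersection is a line. In that case the images of $a$, $b$ and $a-b$ modulo $\spn S$ span a line. If all three were nonzero, they would all lie in one pair $\{\pm u\}$ of $E/S$. But the third is the difference of the first two, so this is impossible, and the claim follows. Consequently $L(S)\cap L(T)=L(T\cap\spn S)$.

Thus there is a homomorphism on $L(S\cup T)$ that vanishes on $L(S)$ and equals $\tau$ on $L(T)$ if and only if $\tau$ vanishes on $T\cap\spn S$. When it exists, it is unique, and it has $\ell^{\rk E-\rk(S\cup T)}$ extensions to $L(E)$.
\end{proof}

We now introduce the witnesses. Until the end of Section \ref{sec:ver}, fix a nonempty $D$ and let $\ell=\max\{6,\chi(D)+1\}$.

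It is well known that the distance graph has a periodic colouring with $\chi(D)$ colours \cite{eggleton}. Indeed, in any optimal colouring, two blocks of $\max D$ consecutive integers are coloured identically, and we may repeat the stretch between their starting points. Fix such a colouring and let $N$ be its least period. Since $\chi(D)<\ell$, we can view it as a map $c\colon\Z_N\to\Z_\ell\setminus\{0\}$. The minimality of $N$ says that
\begin{equation}
\label{eq:period}
\text{for each nonzero }s\in\Z_N\text{ there is }u\in\Z_N\text{ with }c(u)\neq c(u+s).
\end{equation}

A \emph{witness} is a map $\gamma\colon\Z_N\to\Z_\ell$ obtained from one of the maps $u\mapsto c(s+u)$ or $u\mapsto c(s-u)$ by changing its value to $0$ at no more than one point. Translates and reflections of witnesses are witnesses. The colour $0$ is used at most once, so every witness satisfies
\begin{equation}
\label{eq:witness}
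\gamma(u)\neq\gamma(u\pm d)\qquad\text{for all }u\in\Z_N\text{ and }d\in D.
\end{equation}

A \emph{frame} of $E$ is a set $F$ of at most three vectors, one of which is $0$, whose nonzero differences all lie in $E$. These differences form a joint, and every joint arises from a frame.

\begin{definition}
Let $f$ be a $\Z_N$-tension on $E$. A $\Z_\ell$-tension $g$ on $E$ is \emph{$f$-proper} if for every frame $F$ of $E$ there is a witness $\gamma$ such that
\begin{equation}
\label{eq:proper}
g(a)=g(b)\iff\gamma(f(a))=\gamma(f(b))\qquad\text{for all }a,b\in F.
\end{equation}
The pair $(E,f)$ has the \emph{lifting property} if, for every joint $T\subseteq E$ and every $f$-proper tension $\tau$ on $T$, the fiber of $\tau$ contains an $f$-proper tension.
\end{definition}

Observe that whether $g$ is $f$-proper depends only on its zero set. Our goal is to show that every pair has the lifting property. We begin by narrowing down the possible counterexamples.

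\begin{lemma}
\label{lem:reduce}
Suppose that $(E,f)$ does not have the lifting property, and that $\rk E$ is as small as possible. Then $f$ has empty zero set and $E$ is basic.
\end{lemma}
\begin{proof}
Let $\tau$ be an $f$-proper tension on a joint $T$ whose fiber contains no $f$-proper tension.

Suppose that $f(e)=0$ for some $e\in E$. Then $f$ descends to a tension $\bar f$ on $E/\{e\}$, and the nonzero images of the vectors of $T$ form a joint $\bar T$. If $e\notin T$, then $e\notin\spn T$, so $T$ is mapped isomorphically onto $\bar T$. If $e\in T$, then \eqref{eq:proper} for the frame $\{0,e\}$ gives $\tau(e)=0$, and $\bar T$ is empty or a pair. In either case $\tau$ descends to $\bar T$, and it remains proper because every frame of $\bar T$ is the image of a frame of $T$.

By minimality, the descended tension extends to an $\bar f$-proper tension on $E/\{e\}$. Let $g$ be its pullback to $E$. Every frame of $E$ maps onto a frame of $E/\{e\}$, and this map preserves the values of both tensions. Hence $g$ is $f$-proper. It lies in the fiber of $\tau$, which is a contradiction.

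Next, suppose that $E$ is not basic, and take $E'=E_1\cup E_2$ and $J$ from Theorem \ref{thm:seymour}. We have $L(E')=L(E)$, so $f$ is a tension on $E'$. Every joint of $E'$ lies in $E_1$ or in $E_2$. To see this for a triangle, suppose that two of its three pairs lie in $E_1$. The third then lies in $\spn E_1$, so if it belongs to $E_2$, it belongs to $E'\cap\spn J=J\subseteq E_1$.

We may therefore assume that $T\subseteq E_1$. By minimality, $\tau$ extends to an $f$-proper tension $g_1$ on $E_1$. The restriction of $g_1$ to $J$ is $f$-proper, so it extends to an $f$-proper tension $g_2$ on $E_2$. Since
\[L(E_1)\cap L(E_2)=L(E')\cap\spn J=L(J),\]
there is a tension $g$ on $E'$ that extends both $g_1$ and $g_2$. Each frame of $E$ is a frame of $E_1$ or of $E_2$, so $g$ is $f$-proper on $E$. This is again a contradiction.
\end{proof}

\section{Verification of the lifting property}
\label{sec:ver}
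Let $E$ be basic, let $f$ be a $\Z_N$-tension on $E$ with empty zero set, and let $\tau$ be an $f$-proper tension on a joint $T\subseteq E$. Write $Z\subseteq T$ for the zero set of $\tau$. By Lemma \ref{lem:fiber}, the fiber of $\tau$ contains an $f$-proper tension as soon as there is some $f$-proper tension $g$ on $E$ whose zero set meets $T$ in $Z$. We construct such a $g$ in each case.

\subsection{Graphic systems}
We may assume that $E$ consists of the vectors $\pm(\varepsilon_i-\varepsilon_j)$, where $ij$ runs over the edges of a simple graph and $(\varepsilon_i)_{i\in V}$ is the standard basis of $\Z^V$. The lattice $L(E)$ is a direct summand of $\Z^V$, so we can extend $f$ to $\Z^V$ and put $p_i=f(\varepsilon_i)$. Every frame has the form
\[F=\{\sigma(\varepsilon_j-\varepsilon_i):j\in K\},\]
where $K$ is a clique with at most three vertices, $i\in K$ and $\sigma=\pm1$.

Apply \eqref{eq:proper} to $\tau$ and a frame whose nonzero differences form $T$, and let $K_T$ be the corresponding clique. After translating and possibly reflecting the witness, we obtain a witness $\gamma$ such that
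\[\tau(\varepsilon_i-\varepsilon_j)=0\iff\gamma(p_i)=\gamma(p_j)\qquad\text{for all }i,j\in K_T.\]
Define $g$ by $g(\varepsilon_i)=\gamma(p_i)$ for all $i\in V$. Its zero set meets $T$ in $Z$. For a general frame $F$ as above, the witness $u\mapsto\gamma(p_i+\sigma u)$ takes the value $\gamma(p_j)$ at $f(\sigma(\varepsilon_j-\varepsilon_i))$. It therefore satisfies \eqref{eq:proper}, and $g$ is $f$-proper.

\subsection{Cographic systems and $R_{10}$}
Here we make the zero set as small as possible. If $\tau$ vanishes on two pairs of a triangle, then it vanishes on the third. Hence $Z$ is a joint, and $E\cap\spn Z=Z$.

We claim that $E/Z$ has a $\Z$-tension whose values on $E/Z$ lie in $\{\pm1,\ldots,\pm5\}$. Contractions of cographic matroids are cographic, and so are the proper contractions of $R_{10}$, because contracting any one element gives $M^*(K_{3,3})$. Thus the matroid of $E/Z$ is either cographic or $R_{10}$. In the first case, the $\Z$-tensions on $E/Z$ are the integer flows of a bridgeless graph, and every bridgeless graph has a nowhere-zero $6$-flow by Seymour's theorem \cite{sixflow}. In the second case, $E/Z$ consists up to sign of the columns of $[\,I_5\mid B\,]$, where $B$ is the circulant matrix with first row $(-1,1,0,0,1)$. The sum of the coordinates is then a tension with values $\pm1$. This proves the claim.

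Reduce this tension modulo $\ell\geq6$ and pull it back to $E$. We obtain a $\Z_\ell$-tension $g$ on $E$ with zero set exactly $Z$. It remains to find a witness for each frame $F$. Note that $f$ is injective on $F$, since $f$ has empty zero set.

If $g$ is constant on $F$, then the nonzero differences of $F$ lie in $Z$. So $F$ is a frame of $T$ on which $\tau$ is constant, and a witness for $\tau$ serves for $g$.

Otherwise, since $|F|\leq3$, there is $w\in F$ such that $g$ takes the value $g(w)$ only once on $F$. We first find a translate of $c$ that satisfies \eqref{eq:proper} on $F\setminus\{w\}$. Any translate works if this set has one element. So let $F\setminus\{w\}=\{a,b\}$ and put $s=f(a-b)\neq0$.
\begin{enumerate}
\item If $g(a)\neq g(b)$, then \eqref{eq:period} provides a translate of $c$ with different values at $f(a)$ and $f(b)$.
\item If $g(a)=g(b)$, then $a-b\in Z$. Applying \eqref{eq:proper} to $\tau$ and the frame $\{0,a-b\}$ gives a witness with the same value at $0$ and $s$. This value is not $0$, because a witness takes the value $0$ at most once. Hence $c$ itself has equal values at two points that differ by $s$, and a translate of $c$ has equal values at $f(a)$ and $f(b)$.
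\end{enumerate}
Now change the value of this translate at $f(w)$ to $0$. The result is a witness that satisfies \eqref{eq:proper} on all of $F$. Therefore $g$ is $f$-proper.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:chi}}
By Lemma \ref{lem:reduce} and Section \ref{sec:ver}, every pair $(E,f)$ has the lifting property.

\begin{proof}[Proof of Theorem \ref{thm:chi}]
The given flow is a $\Z$-tension on $E=E(A)$. Let $f$ be its reduction modulo $N$. The lifting property for the empty joint gives an $f$-proper $\Z_\ell$-tension $g$ on $E$. For each $e\in E$ we have $f(e)\equiv\pm d\pmod N$ for some $d\in D$. Applying \eqref{eq:witness} and \eqref{eq:proper} to the frame $\{0,e\}$ shows that $g(e)\neq0$.

Since $L(E)$ is a free abelian group, $g$ is the reduction of a $\Z$-tension. In other words, $A$ has an integer flow $\ybf$ with no entry divisible by $\ell$. Lemma \ref{lem:round} with $\wbf=\ybf/\ell$ completes the proof.
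\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\xbf$ be the given flow. The flows satisfying all the equations $x_i=\pm x_j$ that hold for $\xbf$ form a rational subspace. It contains a nowhere-zero vector, and hence a nowhere-zero integer vector. So we may assume that the absolute values of the entries of $\xbf$ form a set $D$ of at most $k$ positive integers.

If $k\geq4$, then $\max\{6,\chi(D)+1\}\leq k+2$, and Theorem \ref{thm:chi} applies. If $k\leq3$, then by the theorem of Betke and Wills \cite{betke} and the easy cases $k\leq2$, there is a time $t$ with $\norm{td}\geq1/(k+1)$ for all $d\in D$. We apply Lemma \ref{lem:round} to $t\xbf$.
\end{proof}

\section{Divisors of a counterexample}
\label{sec:exact}
The forced divisors of \cite{rosenfeld,nineten} have a counterpart for Conjecture \ref{conj:flow}. Reducing a flow modulo $q$ takes care of every value that is not a multiple of $q$, and only the surviving values have to be treated at the next level. The two levels are combined by the usual product of flows.

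\begin{lemma}
\label{lem:sieve}
Let $\xbf$ be a flow of $A$ with absolute values in $D$, let $q\geq2$, and suppose that exactly $j$ elements of $D$ are divisible by $q$. If $j=0$, or if Conjecture \ref{conj:flow} holds for $j$ values, then $A$ has a nowhere-zero $q(j+1)$-flow.
\end{lemma}
\begin{proof}
View $\xbf$ as a tension on $E(A)$, and let $S$ be the system of vectors on which it is divisible by $q$. On $S$ it takes at most $j$ absolute values, so $S$ has a $\Z$-tension with absolute values in $\{1,\ldots,j\}$. (If $j=0$, then $S$ is empty.) Extend this tension to $E(A)$, and let $\ybf$ be the corresponding flow.

Let $\zbf$ and $\zbf'$ be roundings of $\xbf/q$ and $\ybf/(j+1)$, and put
\[\xbf'=\xbf-q\zbf,\qquad\ybf'=\ybf-(j+1)\zbf'.\]
Then $\xbf'$ is a $q$-flow that vanishes exactly on $S$, and $\ybf'$ is a $(j+1)$-flow that vanishes nowhere on $S$. Hence $\xbf'+q\ybf'$ is a nowhere-zero $q(j+1)$-flow.
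\end{proof}

\begin{theorem}
\label{thm:exact}
There are absolute constants $\eta>0$ and $k_0$ with the following property. Suppose that Conjecture \ref{conj:flow} fails, and let $k$ be minimal. Take a counterexample with integer entries whose set $D$ of absolute values has $\gcd D=1$. Then $|D|=k$, and
\begin{enumerate}
\item $\chi(D)=k+1$;
\item for every $q\geq2$, at least $\lfloor(k+1)/q\rfloor$ elements of $D$ are divisible by $q$, and so $(k+1)!$ divides $\prod_{d\in D}d$;
\item if $k\geq k_0$, then $d+d'\in D$ for at least $\eta k^2$ pairs $(d,d')\in D^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Minimality gives $|D|=k$, and the known cases give $k\geq5$. If $\chi(D)\leq k$, then Theorem \ref{thm:chi} yields a nowhere-zero $(k+1)$-flow. This proves (1).

For (2), the number $j$ of multiples of $q$ in $D$ is less than $k$, because $\gcd D=1$. So Lemma \ref{lem:sieve} applies and forces $q(j+1)>k+1$. Summing over the powers $q$ of each prime gives the divisibility, by Legendre's formula.

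For (3), we use the theorem of Alon, Krivelevich and Sudakov \cite{aks}: if $2\leq h\leq\Delta^2$, then a graph of maximum degree $\Delta$ in which every neighbourhood spans at most $\Delta^2/h$ edges has chromatic number $O(\Delta/\log h)$. By compactness, this also holds for infinite graphs. The distance graph has $\Delta=2k$, and each neighbourhood spans three edges for each pair counted in (3). If $\eta$ is small enough and $k$ is large enough, fewer than $\eta k^2$ pairs would give $\chi(D)\leq k$, contradicting (1).
\end{proof}

\section{Further work}
The spare colour $0$ is needed only at the end of Section \ref{sec:ver}, where one point of a frame must be separated from the other two. It cannot simply be dropped from that step. For $D=\{1,\ldots,k\}\setminus\{k\}\cup\{2k\}$ and similar sets there are many $(k+1)$-colourings to choose from, but for a general $D$ with $\chi(D)=k+1$ we do not know how to recolour one point without disturbing two others.

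By Theorem \ref{thm:exact}, Conjecture \ref{conj:flow} would follow from the Lonely Runner Conjecture restricted to the sets $D$ with $\chi(D)=|D|+1$. It would therefore be enough to have a sufficiently explicit version of Brooks' theorem for distance graphs. Some care is required, since Oravcov\'a and Sot\'ak \cite{oravcova} have found infinitely many such sets whose distance graph has clique number only $|D|-1$.

\begin{thebibliography}{99}

\bibitem{allikvere}
J. Allikvere, \emph{Fourteen and fifteen lonely runners}, arXiv:2609.02604 (2026).

\bibitem{aks}
N. Alon, M. Krivelevich and B. Sudakov, \emph{Coloring graphs with sparse neighborhoods}, J. Combin. Theory Ser. B \textbf{77} (1999), 73--82.

\bibitem{bedert}
B. Bedert, \emph{Riesz products and the Lonely Runner Conjecture: a wider gap of loneliness}, arXiv:2511.16636 (2025).

\bibitem{betke}
U. Betke and J. M. Wills, \emph{Untere Schranken f\"ur zwei diophantische Approximations-Funktionen}, Monatsh. Math. \textbf{76} (1972), 214--217.

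\bibitem{bienia}
W. Bienia, L. Goddyn, P. Gvozdjak, A. Seb\H{o} and M. Tarsi, \emph{Flows, view obstructions, and the lonely runner}, J. Combin. Theory Ser. B \textbf{72} (1998), 1--9.

\bibitem{eggleton}
R. B. Eggleton, P. Erd\H{o}s and D. K. Skilton, \emph{Colouring prime distance graphs}, Graphs Combin. \textbf{6} (1990), 17--32.

\bibitem{goddyn}
L. A. Goddyn and W. Hochst\"attler, \emph{Nowhere-zero flows in regular matroids and Hadwiger's Conjecture}, Technical Report feu-dmo031.13, FernUniversit\"at in Hagen.

\bibitem{kochol}
M. Kochol, \emph{Reduction of the 5-flow conjecture to cyclically 6-edge-connected snarks}, J. Combin. Theory Ser. B \textbf{90} (2004), 139--145.

\bibitem{oravcova}
J. Oravcov\'a and R. Sot\'ak, \emph{On a problem concerning integer distance graphs}, arXiv:2401.12347 (2024).

\bibitem{oxley}
J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

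\bibitem{survey}
G. Perarnau and O. Serra, \emph{The Lonely Runner Conjecture turns 60}, Computer Science Review (2025), Article 100798; arXiv:2409.20160.

\bibitem{rosenfeld}
M. Rosenfeld, \emph{The lonely runner conjecture holds for eight runners}, arXiv:2509.14111 (2025).

\bibitem{schrijver}
A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{seymour}
P. D. Seymour, \emph{Decomposition of regular matroids}, J. Combin. Theory Ser. B \textbf{28} (1980), 305--359.

\bibitem{sixflow}
P. D. Seymour, \emph{Nowhere-zero 6-flows}, J. Combin. Theory Ser. B \textbf{30} (1981), 130--135.

\bibitem{eleven}
T. Sungkawichai and T. Trakulthongchai, \emph{Eleven, twelve, and thirteen lonely runners}, arXiv:2604.23906 (2026).

\bibitem{nineten}
T. Trakulthongchai, \emph{Nine and ten lonely runners}, arXiv:2511.22427 (2025).

\bibitem{tutte}
W. T. Tutte, \emph{A contribution to the theory of chromatic polynomials}, Canad. J. Math. \textbf{6} (1954), 80--91.

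\end{thebibliography}

\end{document}
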